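\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\T}{\mathbf T}
\newcommand{\Q}{\mathsf Q}
\newcommand{\V}{\mathsf V}
\newcommand{\D}{\mathsf D}
\newcommand{\W}{\mathsf W}
\newcommand{\ze}{\mathrel{\zeta}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Hom}{Hom}

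\title{On the structure of decidable quasivarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McKenzie and Valeriote described the structure of locally finite varieties with a decidable first-order theory. We study the same problem for quasivarieties. We prove that the members of any decidable locally finite quasivariety lie, modulo their centers, in a discriminator variety. We then characterize decidability, up to a question about modules over a finite ring, for all finitely generated quasivarieties without strongly abelian congruences. This covers those with a Taylor term and the algebraic counterparts of all regularly algebraizable finite-valued logics. The decomposition known for varieties fails, and is replaced by one involving perfect central extensions of simple algebras. In particular, a finite algebra with a semilattice reduct generates a decidable quasivariety exactly when it generates a discriminator variety.
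\end{abstract}

\maketitle

The algebraic counterpart of an algebraizable finite-valued logic is a finitely generated quasivariety, and often it is not a variety. Bochvar algebras are a case in point. Bonzio and Pra Baldi \cite{BP} represented them by means of P\l onka sums of Boolean algebras and showed that they form just three non-trivial quasivarieties, all with the amalgamation property. With Paoli \cite{BPP}, they later reduced the representation to a Boolean algebra with a distinguished subsemilattice. Such results raise a general question: which finitely generated quasivarieties have a structure theory strong enough to decide their first-order sentences?

For varieties the answer is classical. Building on work of Burris and McKenzie \cite{BM}, McKenzie and Valeriote \cite{MV} proved that a decidable locally finite variety is the varietal product of a strongly abelian, an affine and a discriminator variety. Together with their analysis of the strongly abelian factor and a theorem of Burris and Werner \cite{BW}, this reduces the finitely generated case to modules over finite rings. For quasivarieties, where quotients are not available, the classifications known to us concern particular kinds of algebras, such as semigroups and rings (Zamyatin \cite{Z73,Z78}) or p-algebras (Kowalski and S\l omczy\'nska \cite{KS}).

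We prove two main results, for arbitrary finite languages. The first concerns every decidable locally finite quasivariety: the quotients of its members by their centers lie in a discriminator variety (Theorem \ref{th:center}). The second concerns a finitely generated quasivariety $\Q$ whose finite members have no non-zero strongly abelian congruence. Such a $\Q$ is decidable if and only if it satisfies the conclusion of the first result, it has a Maltsev term, each of its finite members is a product of an abelian algebra and perfect central extensions of simple algebras, and an explicitly given quasivariety of modules over a finite ring is decidable (Theorem \ref{th:main}). All the conditions but the last can be tested algorithmically. The central extensions cannot be avoided: the group $SL(2,5)$ with constants generates a decidable quasivariety and an undecidable variety. In the presence of strongly abelian congruences, or without finite generation, we obtain necessary conditions only.

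Two of our methods are inherited. Interpreting Rubin's Boolean pairs \cite{Rubin} in subalgebras of powers, in particular to analyze centerless algebras, goes back to \cite{BM,MV}. Deciding theories of sheaves by Rabin's theorem is the method of \cite{BW}.

The paper has six sections. Section \ref{s1} collects the tools for interpreting graphs, and Section \ref{s2} contains the first main result. We construct the Maltsev term in Section \ref{s3} and the direct decompositions in Section \ref{s4}. Section \ref{s5} gives the characterization of decidability, which Section \ref{s6} applies to finite-valued logics and to Bochvar algebras. The algorithmic test is justified in the Appendix.

\section{Interpretations and Boolean pairs}\label{s1}

Languages are finite and algebras are non-empty. We use \cite{BS,MMT} for universal algebra, \cite{FM} for the commutator and \cite{HM} for tame congruence theory. A class is \emph{decidable} if its first-order theory is. The following terminology is adapted from \cite{MV}.

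\begin{definition}
A class is \emph{unstructured} if one fixed list of formulas interprets every finite graph, with parameters, in some member of the class. Otherwise it is \emph{structured}.
\end{definition}

An unstructured class has a hereditarily undecidable theory (see \cite[Ch.~V, \S5]{BS} and \cite{MV}). Hence decidable classes are structured.

Two sets, or two functions, are \emph{almost equal} if they differ at finitely many points. By a \emph{Boolean pair} we mean two fields $B_0\subseteq B_1$ of subsets of a countably infinite set $X$, both containing the finite sets. We view it as the Boolean algebra $B_1$ with a predicate for $B_0$. The next lemma is a form of the theorem of Rubin and McKenzie \cite{Rubin,BM}; we prove the version that we need.

\begin{lemma}\label{l:pairs}
The class of Boolean pairs is unstructured.
\end{lemma}

\begin{proof}
Given a finite graph, let $Y$ be the disjoint union of countably infinite sets $Y_v$, one for each vertex. Partition $Y$ into two-element blocks so that each $Y_v$ contains infinitely many blocks. For $u\neq v$, require that infinitely many blocks meet both $Y_u$ and $Y_v$ if $u,v$ are adjacent, and that none does otherwise. Let $C_1$ consist of the sets almost equal to a union of sets $Y_v$, and let $C_0$ consist of its members which are unions of blocks.

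Points and blocks are definable in $(C_1,C_0)$. A member of $C_1$ is finite iff it is the union of two members containing no block. The vertices are the atoms of $C_1$ modulo finite sets, and two of them are adjacent iff any two representatives meet a common block.

Now let $B_i$ consist of the subsets of $Y\times\omega$ almost equal to $U\times\omega$ for some $U\in C_i$. Since $C_0$ contains no singleton, a member of $B_1$ is finite iff all its subsets in $B_1$ belong to $B_0$. Factoring out the finite sets gives $(C_1,C_0)$.
\end{proof}

A member of a family of subsets of a set is \emph{irreducible} if it is non-empty and is not the intersection of the members strictly containing it. The empty intersection is the whole set. In a finite family, each non-empty member is an intersection of irreducible ones. In a uniformly definable family, irreducibility is definable.

\begin{lemma}\label{l:boxes}
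Let $\mathcal S$ be a family of subsets of a finite set $\Omega$, with $\Omega\in\mathcal S$, and let $\emptyset\ne\Phi\subseteq\Omega^Y$ be closed under finite changes. Put $[y,S]=\{w\in\Phi:w(y)\in S\}$. Let $\mathcal B$ be a family of sets of the form $\Phi\cap\prod_yS_y$, with $S_y\in\mathcal S$, which contains every $[y,S]$ with $S\in\mathcal S$. Then the irreducible members of $\mathcal B$ are the sets $[y,S]$ with $S$ irreducible, and these are pairwise distinct.
\end{lemma}

\begin{proof}
If $\Phi\cap\prod S_y$ is non-empty, its projection on $y$ is $S_y$. So the members of $\mathcal B$ containing a non-empty $[y,S]$ are the $[y,S']$ with $S'\supseteq S$, and $[y,S]$ is irreducible iff $S$ is. Moreover, $\Phi\cap\prod S_y$ is the intersection of the sets $[y,S_y]$, hence is one of them if it is irreducible. Distinctness also follows from the description of the projections.
\end{proof}

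Let $P$ be finite and let $R\subseteq\prod_{r\in P}R_r$ be a non-empty finite relation which projects onto each $R_r$. A \emph{circuit} is a tuple $c\in\prod_{r\in P'}R_r$, with $P'\subseteq P$, which does not extend to a member of $R$, although all its proper restrictions do. Circuits exist unless $R$ is the full product, and their domains have at least two elements. The \emph{level sets} of a function are the preimages of points.

\begin{lemma}\label{l:link}
Let $p\neq q$ lie in the domain of a circuit of $R$. Let $(B_1,B_0)$ be a Boolean pair on $X$, and $\mathcal R$ a set of functions on $X\times P$ such that:
\begin{enumerate}
\item if $w\in\mathcal R$, then $w(x,\cdot)\in R$ for almost all $x$, the level sets of $w(\cdot,p)$ are in $B_0$, and those of $w(\cdot,q)$ are in $B_1$;
\item if $e,e'\in R$ and $U\in B_0$, then $\mathcal R$ contains the function equal to $e$ over $U$ and to $e'$ elsewhere, and all its finite changes with values in the respective sets $R_r$;
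\item each member of $B_1$ is $\{x:w(x,q)=h\}$ for some $w\in\mathcal R$ and $h\in R_q$.
\end{enumerate}
Then $(B_1,B_0)$ is interpreted by formulas, depending only on $R$, the circuit, $p$ and $q$, which quantify over $\mathcal R$ and $X\times P$ and use the predicates $X\times\{r\}$ and the relations $w(x,r)=h$, for $r\in P$ and $h\in R_r$.
\end{lemma}

\begin{proof}
Let $c$ be the circuit and $P'$ its domain. Choose $e\in R$ agreeing with $c$ except at $q$, and $e'\in R$ agreeing with $c$ except at $p$. As $e_p\ne e'_p$, the level sets define a copy of $B_0$ on $X\times\{p\}$. They also define a copy of $B_1$ on $X\times\{q\}$. We have to compare the two copies.

For $U\in B_0$ and $V\in B_1$, the set $U\cap V$ is finite iff some $w\in\mathcal R$ takes the value $c_p$ on $U\times\{p\}$, the value $c_q$ on $V\times\{q\}$, and the value $c_r$ on $X\times\{r\}$ for every other $r\in P'$. Indeed, such a $w$ extends $c$ over every point of $U\cap V$, so (1) gives one direction. For the other, take the function in (2) and change it on $(U\cap V)\times\{q\}$.

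Finally, $V\in B_0$ iff there is $U\in B_0$ such that $U\setminus V$ and $V\setminus U$ are finite.
\end{proof}

\section{Centers and discriminator varieties}\label{s2}

The \emph{center} $\zeta=\zeta_\A$ of $\A$ is the congruence consisting of the pairs $(a,b)$ such that
\[
p(a,\bar c)=p(a,\bar d)\iff p(b,\bar c)=p(b,\bar d)
\]
for all terms (equivalently, polynomials) $p$ and all tuples $\bar c,\bar d$. The algebra is \emph{abelian} if $\zeta=1$ and \emph{centerless} if $\zeta=0$. We write $\ov\A=\A/\zeta$. The center of a finite product is the product of the centers.

The \emph{discriminator} on a set is given by $t(x,y,z)=z$ if $x=y$, and $t(x,y,z)=x$ otherwise. It yields the operation $s(x,y,u,v)=t(t(x,y,u),t(x,y,v),v)$, whose value is $u$ if $x=y$ and $v$ otherwise. A \emph{discriminator variety} is generated by algebras on which one term $t$ is the discriminator. Such a variety is arithmetical, $t$ is the discriminator on its subdirectly irreducible members, its finite members are products of simple algebras, and principal congruences are factor congruences \cite[Ch.~IV, \S9]{BS}.

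\begin{theorem}\label{th:finite}
Let $\F$ be a finite algebra. If $ISP(\F)$ is structured, then $\ov\F$ is a direct product of algebras with a common discriminator term.
\end{theorem}

\begin{proof}
Assume that $\F$ is not abelian. Let $Y$ be countably infinite and let $\A\le\F^Y$ be closed under finite changes. The formulas in Steps 1 and 2 do not depend on $\A$.

\emph{Step 1.} Choose finitely many terms $p_i$ witnessing all the failures of $a\ze b$ in $\F$, and consider the formula
\[
\bigwedge_i p_i(x,\bar c_i)\approx p_i(x,\bar d_i).
\]
As the parameters vary, it defines a family $\mathcal S$ in $\F$ and a family $\mathcal B$ in $\A$. Two elements of $F$ are $\zeta$-related iff they lie in the same irreducible members of $\mathcal S$. Lemma \ref{l:boxes} applies, since $[y,S]$ is defined by parameters which are all equal outside $y$. Thus the sets $[y,S]$, with $S$ irreducible, form a definable family.

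For each irreducible $S$, take the largest congruence of $\F$ for which $S$ is a union of classes. It relates $a$ and $b$ iff $f(a)\in S\Leftrightarrow f(b)\in S$ for every unary polynomial $f$. List these congruences without repetition as $\theta_1,\dots,\theta_n$. None is $1$, and their intersection is $\zeta$. Finitely many terms give all the unary polynomials of $\F$, so the pairwise distinct congruences
\[
\theta_{y,i}=\{(a,b)\in A^2:a(y)\mathrel{\theta_i}b(y)\}
\]
also form a definable family.

\emph{Step 2.} Call a \emph{clash} a choice of one class from each of some of the $\theta_i$, which has empty intersection and is minimal with this property. Join two indices if they occur in a common clash. Let $I_1,\dots,I_k$ be the connected components, and put $\eta_j=\bigcap_{i\in I_j}\theta_i$ and $\bH_j=\F/\eta_j$. Since every clash lies in one component, any choice of one class from each $\eta_j$ has non-empty intersection. Hence $\ov\F\cong\prod_j\bH_j$.

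As $\A$ is closed under finite changes, a finite clash among the $\theta_{y,i}$ involves a single $y$, and these clashes correspond exactly to those of $\F$. Clashes and components therefore have size at most $n$, and are definable. So the kernels $\eta_{y,j}$ of the maps $a\mapsto a(y)/\eta_j$ form a definable family, which we identify with $Y\times\{1,\dots,k\}$.

\emph{Step 3.} Let $P$ be finite and $\E\le\prod_{r\in P}\bH_{j(r)}$. Suppose that the kernels $\kappa_r$ of the projections of $\E$ are pairwise distinct and different from $1$. We claim that $E$ is the product of its projections.

Otherwise, choose $p\neq q$ in the domain of a circuit, with $\kappa_p\not\subseteq\kappa_q$. Given a Boolean pair on $X$, consider the functions $f\colon X\to E$ whose level sets are in $B_1$ and whose $p$-th component has its level sets in $B_0$. Let $\mathcal R$ be the subalgebra of $\prod_{(x,r)\in X\times P}\bH_{j(r)}$ consisting of the elements almost equal to such a function. Conditions (1) and (2) of Lemma \ref{l:link} are clear. For (3), take $(e,e')\in\kappa_p\setminus\kappa_q$ and the function equal to $e$ on a given $V\in B_1$ and to $e'$ elsewhere.

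Identify $X\times P$ with a subset of $Y\times\{1,\dots,k\}$, so that $(x,r)$ has second coordinate $j(r)$. By Step 2 the natural map $\F^Y\to\prod_{X\times P}\bH_{j(r)}$ is onto. The preimage $\A$ of $\mathcal R$ is closed under finite changes. For $e\in E$, choose $a_e\in A$ over the constant function $e$, in such a way that all the $a_e$ are $\eta_{y,j}$-related whenever $(y,j)\notin X\times P$. Then $(y,j)\in X\times\{r\}$ iff
\[
\{(e,e'):a_e\mathrel{\eta_{y,j}}a_{e'}\}=\kappa_r .
\]
In that case, $a$ has value $e_r$ at $(y,j)$ iff $a\mathrel{\eta_{y,j}}a_e$. By Lemmas \ref{l:link} and \ref{l:pairs}, $ISP(\F)$ is unstructured, a contradiction.

\emph{Step 4.} Let $\E\le\prod_j\bH_j^{H_j^3}$ be generated by the three projections $x,y,z$. Keep one coordinate for each projection kernel $\kappa\neq1$. By Step 3, $\E$ is the product of the corresponding quotients. So there is a term $t$ such that $t(x,y,z)/\kappa$ is the value of the discriminator at $(x/\kappa,y/\kappa,z/\kappa)$ for every projection kernel $\kappa$. This says that $t$ is the discriminator on each $\bH_j$.
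\end{proof}

\begin{theorem}\label{th:center}
Let $\Q$ be a structured locally finite quasivariety. There is a discriminator variety $\D$ such that $\ov\A\in\D$ for every $\A\in\Q$.
\end{theorem}

\begin{proof}
Let $\D_t$ be generated by the members of $HSP(\Q)$ on which the term $t$ is the discriminator. There are finitely many such varieties. If each omitted $\ov\F$ for some finite $\F\in\Q$, the product of these algebras $\F$ would contradict Theorem \ref{th:finite}. So one of them, $\D$, works for all finite members of $\Q$. If an identity of $\D$ failed in $\ov\A$, the failure would be witnessed by finitely many elements of $\A$. It would then fail in $\ov\F$ for some finite $\F\le\A$.
\end{proof}

\begin{lemma}\label{l:least}
If $\A$ is locally finite and $\A/\theta$ lies in a discriminator variety, then $\zeta_\A\subseteq\theta$.
\end{lemma}

\begin{proof}
Otherwise there are $a\ze b$ and a homomorphism $h$, into an algebra with discriminator term $t$, such that $h(a)\ne h(b)$. Let $e_x$ be the $n$-th iterate of $y\mapsto t(x,a,y)$, where $n\geq1$ is such that $e_b(e_b(a))=e_b(a)$. By centrality, $e_a(e_b(a))=e_a(a)$. But $h\circ e_a=h$, while $h\circ e_b$ is constantly $h(b)$. Hence $h(b)=h(a)$.
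\end{proof}

\begin{remark}\label{r:center}
Suppose that a locally finite $\Q$ satisfies the conclusion of Theorem \ref{th:center}. For $\A\in\Q$, the center is then the least congruence with quotient in $\D$. In a subalgebra of a product of members of $\Q$ it is computed coordinatewise, since the coordinatewise relation is central and has quotient in $\D$. In particular, whether $a\ze b$ depends only on the subalgebra generated by $a,b$. Thus one quantifier-free formula defines the center throughout $\Q$.
\end{remark}

\section{Maltsev terms in structured quasivarieties}\label{s3}

In this section $\Q$ is a structured locally finite quasivariety, and $t,s$ are the terms provided by Theorem \ref{th:center}. For finite $\A$, write $\ov\A=\prod_{p\in P}\bH_p$ with $\bH_p$ simple, and let $x_p$ be the image of $x\in A$ in $\bH_p$. A \emph{retraction} is a homomorphism $\mu\colon\A^2\to\A$ such that $\mu(x,x)=x$. Retractions commute with polynomials.

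\begin{definition}
$\A$ has the \emph{lifting property} if for each $I\subseteq P$ there is a retraction $\mu$ such that $\mu(x,y)_p=x_p$ for $p\in I$, and $\mu(x,y)_p=y_p$ for $p\notin I$.
\end{definition}

\begin{proposition}\label{p:lift}
Every finite $\F\in\Q$ has the lifting property.
\end{proposition}

\begin{proof}
Let $\mu$ be a retraction. The surjection $(x,y)\mapsto\mu(x,y)_p$ factors through $\ov\F^2$, hence through one of its simple factors. Since $\mu(x,x)=x$, it is either $x_p$ or $y_p$. Let $I(\mu)$ be the set of those $p$ for which it is $x_p$. The sets $I(\mu)$ form a field of subsets of $P$, as shown by the retractions $x$, $\mu(y,x)$ and $\mu(\mu'(x,y),y)$. If the proposition fails, there are $p\neq q$ which no $I(\mu)$ separates.

Given a Boolean pair on $X$, let $\A\le\F^X$ consist of the functions $f$ whose level sets are in $B_1$ and such that those of $x\mapsto f(x)_p$ are in $B_0$. We use the constant functions as parameters. Choose $a,b\in F$ whose images in $\ov\F$ differ exactly at $q$. The sets $V_f=\{x:f(x)_q=a_q\}$, for $f\in A$, are precisely the members of $B_1$. Their order is definable, because
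\[
V_f\subseteq V_g\iff s(f,a,s(g,a,a,b),a)\ze a .
\]
We claim that $V\in B_0$ iff $V=V_{h(a,b)}$ for some homomorphism $h\colon\F^2\to\A$ sending each $(c,c)$ to the constant $c$. This condition is first-order, so the claim contradicts Lemma \ref{l:pairs}.

If $V\in B_0$, let $h(c,d)$ be $c$ on $V$ and $d$ elsewhere. Conversely, given $h$, each coordinate $h_x$ is a retraction, and
\[
V_{h(a,b)}=\{x:q\in I(h_x)\}=\{x:p\in I(h_x)\}=\{x:h(a,c)(x)_p=a_p\}\in B_0,
\]
where $c$ is any element with $c_p\neq a_p$.
\end{proof}

A congruence $\alpha$ is \emph{strongly abelian} if $p(a,\bar c)=p(b,\bar d)$ implies $p(a,\bar e)=p(b,\bar e)$, for every polynomial $p$, whenever $a\mathrel\alpha b$ and $\bar c\mathrel\alpha\bar d\mathrel\alpha\bar e$. We say that a quasivariety is \emph{without strongly abelian congruences} if $0$ is the only such congruence on each finite member. This holds when it has a Taylor term, that is, satisfies a non-trivial idempotent Maltsev condition \cite[Ch.~9]{HM}.

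Call a non-empty subset $N$ of a $\zeta$-class \emph{affine} if it is closed under a polynomial $d$ which is Maltsev on $N$. An abelian algebra with a Maltsev operation is affine \cite[Ch.~5]{FM}. Hence, for any choice of zero, $N$ is an abelian group with $d(x,y,z)=x-y+z$, and each polynomial preserving $N$ is an affine map on it.

Let $C$ be a $\zeta$-class and $a\in C$. If a polynomial $p$ satisfies $p(C,\bar u)\cup p(C,\bar v)\subseteq N$, then
\begin{equation}\label{e:twin}
p(x,\bar u)-p(a,\bar u)=p(x,\bar v)-p(a,\bar v)\qquad(x\in C).
\end{equation}
To see this, apply centrality to $d(p(x,\bar z),p(a,\bar z),0)$. In particular, a polynomial mapping $C^k$ into $N$ is a sum of unary ones.

\begin{lemma}\label{l:m}
If $\Q$ is without strongly abelian congruences, each finite member of $\Q$ has a polynomial which is Maltsev on all of its $\zeta$-classes.
\end{lemma}

\begin{proof}
Let $\F\in\Q$ be finite, $C$ a $\zeta$-class and $a\in C$. Consider all the pairs $(f,N)$, where $N$ is affine and $f$ is a unary polynomial with $f(C)\subseteq N$. Take $f(a)$ as the zero of $N$. These pairs give a map $\iota$ from $C$ into the finite abelian group $G=\prod_{(f,N)}N$, with $\iota(a)=0$.

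\emph{Step 1: $\iota$ is injective.} Let $b\ne c$ be in $C$, and let $\alpha$ be a minimal non-zero congruence below the one generated by $(b,c)$. It is abelian and not strongly abelian, so it has type $\mathbf 2$ \cite[Ch.~5]{HM}. Take a $\langle0,\alpha\rangle$-minimal set $U$, which is the range of an idempotent polynomial, and distinct $\alpha$-related $u,u'\in U$. By \cite[Lemma 4.20]{HM}, $U$ is closed under a binary polynomial for which $u$ is a two-sided identity. This polynomial preserves $N=U\cap u/\zeta$, and by centrality its translations by elements of $N$ are injective on $N$. So $N$ is a finite loop, hence an affine set. Projecting into $U$ a chain of polynomial images of $\{b,c\}$ from $u$ to $u'$, we get a polynomial $f$ with $f(C)\subseteq N$ and $f(b)\neq f(c)$.

We now identify $C$ with $\iota(C)$. The family of pairs $(f,N)$ is closed under precomposition with unary polynomials preserving $C$. By \eqref{e:twin}, every polynomial $C^k\to C$ is therefore the restriction of an affine map $G^k\to G$.

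\emph{Step 2: $C$ is a subgroup of $G$.} Suppose not. For $c\in C$, put $S_c=\{x\in C:x+c\in C\}$. All these sets contain $a$, we have $S_a=C$, and some $S_c$ is proper. Fix an irreducible member $S$ of this family and $b\in C\setminus S$.

Choose $n$ with $|G|^{n+1}<2^{2^n}$, and put $P=\{0,1\}^n$. Let $L$ be the set of functions $P\to C$ of the form $r\mapsto g_0+\sum_i r_ig_i$, with $g_i\in G$. Composing them with the characteristic function $\chi$ of $S$ gives a relation $R\subseteq\{0,1\}^P$. It contains both constant tuples, and is not full by the choice of $n$. Choose $p\neq q$ in the domain of a circuit.

Given a Boolean pair on $X$, consider the functions $X\to L$ whose level sets are in $B_1$ and whose $p$-th component has its level sets in $B_0$. Let $\Phi\subseteq C^{X\times P}$ consist of the functions almost equal to one of these. It is closed under the polynomials of $\F$ that preserve $C$, and under those sums which lie in $C^{X\times P}$. Let $\A\le\F^{X\times P}$ be generated by $\Phi$ and the constants. Then $\Phi$ is the $\zeta$-class of $a$ in $\A$. The relation $x+y=z$ on $\Phi$ is defined by the finitely many equations $f(z)=d(f(x),f(a),f(y))$. So the sets
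\[
\{x\in\Phi:x+y\in\Phi\}=\Phi\cap\prod_{i\in X\times P}S_{y(i)}\qquad(y\in\Phi)
\]
form a definable family. By Lemma \ref{l:boxes}, the sets $[i,S]$ are its irreducible members whose constants are exactly those from $S$. Thus $X\times P$ and the relation $w(i)\in S$ are interpretable in $\A$.

For each $j\le n$, the set $L$ contains the function with value $a$ when $r_j=0$ and $b$ when $r_j=1$, and the one with $a,b$ interchanged. As parameters, these define each set $X\times\{r\}$. One of them has value $a$ at $p$ and $b$ at $q$; using it over $V\in B_1$, and the constant $a$ elsewhere, gives condition (3) of Lemma \ref{l:link} for $\mathcal R=\{\chi\circ w:w\in\Phi\}$. Conditions (1) and (2) hold by construction. So $\Q$ is unstructured, a contradiction.

\emph{Step 3: $C$ is affine.} Let $\E\le\F^{C\times C}$ consist of the restrictions of the binary polynomials. Apply Steps 1 and 2 to the class of $a$ in $\E$, which contains the two projections. Each pair $(f,N)$ for $\F$ gives a pair $(f,E\cap N^{C\times C})$ for $\E$. Hence the sum of the projections in $\E$ is the addition of $C$. This addition is therefore a polynomial, and so is $x-y+z$.

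\emph{Step 4.} Now let $\E$ consist of the restrictions of the ternary polynomials of $\F$ to $\{(a,b,c):a\ze b\ze c\}$. The projections $x,y,z$ lie in one $\zeta$-class of $\E$. By Step 3, some polynomial $d$ of $\E$ is Maltsev on that class. Since $d$ acts coordinatewise, the element $m=d(x,y,z)$ satisfies $m(a,a,c)=c$ and $m(a,c,c)=a$ whenever $a\ze c$.
\end{proof}

The lifting property allows us to pass from one $\zeta$-class to another.

\begin{theorem}\label{th:maltsev}
A structured locally finite quasivariety without strongly abelian congruences has a Maltsev term.
\end{theorem}

\begin{proof}
We show that each finite $\A\in\Q$ has a Maltsev polynomial. The free algebra on three generators then has permuting congruences, which suffices.

Take $m$ as in Lemma \ref{l:m}; we may assume that $\A$ is not abelian. Let $C$ be a $\zeta$-class of maximum size, with zero $a$. Choose $b$ with $b_p\neq a_p$ for all $p$, and put $\sigma(x,y,e)=s(e,b,x,y)$. Then $\sigma(x,y,b)\ze x$ and $\sigma(x,y,a)\ze y$. By \eqref{e:twin}, these two polynomials have the same linear part on $C^2$. Hence
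\[
o(x)=m\bigl(\sigma(x,a,b),\sigma(x,x,a),\sigma(a,x,a)\bigr)
\]
is constant on $C$, while $o(x)\ze x$ for all $x\in A$.

Let $J$ be the disjoint union of $C$ and $A^2\times\{a,b\}$. Let $\E\le\A^J$ be generated by the constants and by five elements $(x_1,x_2,y_1,y_2,e)$, whose values are
\[
(c,c,a,a,a)\text{ at }c\in C,\qquad(u,v,u,v,\varepsilon)\text{ at }(u,v,\varepsilon).
\]
In each simple factor of $\ov\E$, the operation $\sigma(\cdot,\cdot,e)$ is a projection. By Proposition \ref{p:lift}, some retraction $\mu$ of $\E$ agrees with it modulo $\zeta$. The equation
\[
m(x_1,y_1,y)=m(y_1,y_1,x)
\]
holds for $(x,y)=(x_1,y_1)$ and for $(x,y)=(x_2,y_2)$. It therefore holds for $x=\mu(x_1,x_2)$ and $y=\mu(y_1,y_2)$. For these elements we have $x\ze y$ and, at $c\in C$, the values lie in $C$ and satisfy $x(c)-y(c)=c$. Write $m(x,y,o(y))=f(x_1,x_2,y_1,y_2,e)$, with $f$ a polynomial of $\A$. Then $c\mapsto f(c,c,a,a,a)$ is a translation of $C$, and
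\[
f(u,v,u,v,b)\ze u,\qquad f(u,v,u,v,a)\ze v .
\]
Put $\tau(u,v,\varepsilon)=f(u,v,o(u),o(v),\varepsilon)$. By \eqref{e:twin}, its linear part on $C^2$ is the same for $\varepsilon=a$ and $\varepsilon=b$, and has the form $\lambda u+(1-\lambda)v$. Define
\[
g(x,w)=m\bigl(\tau(x,w,a),w,\tau(w,x,b)\bigr),\qquad h(x)=g(x,a).
\]
Then $g(x,w)\ze w$ for all $x,w$. So $h$ maps $A$ into $C$, and it is a translation on $C$. Another use of \eqref{e:twin} gives
\[
h(g(x,w))=x+h(g(a,w))\qquad(x\in C,\ w\in A).
\]
Thus $h$ maps each $\zeta$-class onto $C$, and does so bijectively by the choice of $C$. Finally, consider the polynomial
\[
g\bigl(h(x)-h(y)+h(z)-h(g(a,w)),\,w\bigr),\qquad\text{where }w=t(x,y,z).
\]
Its value is the unique element of the class of $t(x,y,z)$ which $h$ sends to $h(x)-h(y)+h(z)$. Since $t$ is Maltsev modulo $\zeta$, this polynomial is Maltsev.
\end{proof}

\section{Direct decompositions}\label{s4}

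In this section $\Q$ is a locally finite quasivariety with a Maltsev term $m$, and $\D$ is a discriminator variety containing $\ov\A$ for every $\A\in\Q$. Put $\V=HSP(\Q)$. Images of central congruences under surjections are central in $\V$. So, by Lemma \ref{l:least}, Remark \ref{r:center} applies to all of $\V$. In particular, homomorphisms preserve $\zeta$, and surjections map $\zeta$ onto $\zeta$.

We recall the description of central extensions in \cite[Chs.~5 and 7]{FM}. For $\A\in\V$ there is an abelian group $Z(\A)$ acting freely on $A$, whose orbits are the $\zeta$-classes, such that
\[
m(x+z,x,y)=y+z,\qquad f(x_1+z_1,\dots,x_n+z_n)=f(\bar x)+\sum_i r_{f,i}z_i
\]
for each basic operation $f$ and suitable endomorphisms $r_{f,i}$. Thus $Z(\A)$ is a module over the free ring on the symbols $r_{f,i}$, and its submodules correspond to the congruences below $\zeta$. We also regard a module as an algebra, with operations $\sum_i r_{f,i}z_i$; in this sense $Z(\A)\in\V$. By the previous paragraph, $Z$ is a functor preserving embeddings, surjections and products.

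Write $\rho=[1,1]$ for the least congruence with abelian quotient. Abelian members of $\D$ are trivial, so $\rho\circ\zeta=1$.

\begin{definition}
An algebra $\T\in\V$ is \emph{perfect} if $\rho=1$, and \emph{quasisimple} if moreover $\ov\T$ is simple. A finite algebra \emph{splits} if it is the direct product of an abelian algebra and finitely many (possibly no) quasisimple algebras.
\end{definition}

\begin{lemma}\label{l:rigid}
The following hold in $\V$.
\begin{enumerate}
\item If $\A_0\le\A$ meets every $\zeta$-class, then $x_0+z\mapsto z+Z(\A_0)$, for $x_0\in A_0$, is a homomorphism from $\A$ onto $Z(\A)/Z(\A_0)$. Hence a perfect algebra is generated by any transversal of $\zeta$.
\item Two homomorphisms $f,g\colon\A\to\B$ are equal if they agree modulo $\zeta$, agree at some point, and satisfy $Z(f)=Z(g)$.
\item Let $\mu$ be a retraction of a finite algebra. Put $\mu_1=\mu$ and $\mu_{n+1}(x,y)=\mu(\mu_n(x,y),y)$. Then some $d=\mu_n$ satisfies
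\[
d(d(x,y),z)=d(x,z)=d(x,d(y,z)),
\]
and $d$ agrees with $\mu$ modulo $\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from the formula for the operations. In (2), $x\mapsto f(x)-g(x)$ is a homomorphism into $Z(\B)$ which is constant on $\zeta$-classes. Its image is an abelian member of $\D$, hence a single point.

For (3), recall from the beginning of the proof of Proposition \ref{p:lift} that $\mu$ induces a projection on each simple factor modulo $\zeta$. So every $\mu_n$ agrees with $\mu$, and satisfies the equations, modulo $\zeta$. Moreover, $Z(\mu)(z,w)=ez+(1-e)w$ for an endomorphism $e$, and $Z(\mu_n)(z,w)=e^nz+(1-e^n)w$. Choose $n$ with $e^n$ idempotent and apply (2).
\end{proof}

A retraction $d$ as in (3) is a decomposition operation: the relations $d(x,y)=y$ and $d(x,y)=x$ are complementary factor congruences \cite[\S4.4]{MMT}.

\begin{theorem}\label{th:split}
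Let $\mathsf K$ be the class of direct factors of finite members of $\Q$. The following are equivalent:
\begin{enumerate}
\item every finite member of $\Q$ has the lifting property;
\item every member of $\mathsf K$ splits;
\item every finite member of $\Q$ splits.
\end{enumerate}
\end{theorem}

\begin{proof}
Only $(1)\Rightarrow(2)$ needs an argument. The class $\mathsf K$ is closed under subalgebras, finite products and direct factors. We first check that its members have the lifting property. Let $\mu$ be a retraction of $\A\times\B$, and let $f(x,y,b)$ be the first component of $\mu((x,b),(y,b))$. Modulo $\zeta$, it does not depend on $b$. Also $Z(f)$ vanishes on $Z(\B)$, because $\mu$ is a retraction. By Lemma \ref{l:rigid}(2), the homomorphisms $f(x,y,b)$ and $f(x,y,b')$ on $\A^2\times\B^2$ are equal. So $f$ defines a retraction of $\A$, acting on $\ov\A$ as $\mu$ does.

Let $\A\in\mathsf K$, and let $\A'\le\A^2$ have universe $\rho$. Since $\rho\circ\zeta=1$, we have $\ov{\A'}=\ov\A^2$. Take a retraction $\mu$ of $\A'$ which, modulo $\zeta$, sends $((x,y),(x',y'))$ to $(x,y')$. For $x,y\in A$, put
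\[
(u,v)=\mu((x,x),(y,y)),\qquad\nu(x,y)=m(x,u,v).
\]
Here $u\ze x$, $v\ze y$ and $u\mathrel\rho v$. The map $\nu=v+(x-u)$ is a retraction of $\A$, and
\[
x\mathrel\rho\nu(x,y)\ze y .
\]
The iterates of $\nu$ satisfy the same relations. Lemma \ref{l:rigid}(3) thus gives complementary factor congruences $\alpha\subseteq\rho$ and $\beta\subseteq\zeta$. Since $\alpha\vee\zeta=1=\beta\vee\rho$, the algebra $\A/\alpha$ is abelian and $\bS=\A/\beta$ is perfect.

Finally, $\bS\in\mathsf K$. By the lifting property and Lemma \ref{l:rigid}(3), every decomposition of $\ov\bS$ into two factors comes from one of $\bS$. Factors of a perfect algebra are perfect, so by induction $\bS$ is a product of quasisimple algebras.
\end{proof}

For the rest of the section, let $\Q=ISP(\M_1,\dots,\M_k)$ with each $\M_j$ finite, and put $\M=\prod_j\M_j$. We can take $\D=HSP(\ov\M)$. Let $R$ be the finite ring of endomorphisms of $Z(\M)$ generated by the $r_{f,i}$. Every $Z(\A)$ with $\A\in\V$ is an $R$-module. If $\A\in\Q$, it belongs to the quasivariety of $R$-modules
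\[
\W=ISP(Z(\M)).
\]
By J\'onsson's lemma, the simple members of $\D$ have at most $|M|$ elements. By Lemma \ref{l:rigid}(1), the quasisimple members of $\V$ are $|M|$-generated. Together with the trivial algebra, they form a finite set $\mathcal T$, up to isomorphism, which is closed under quotients.

\begin{definition}
Take a forest of height $\omega$ with finite non-empty levels and no leaves. Label each node $v$ by some $\T_v\in\mathcal T$, and each edge from $v$ to a child $v'$ by a homomorphism $\T_v\to\T_{v'}$. Require the homomorphisms leaving each node to be jointly injective. The products of the labels on the successive levels form a chain of embeddings, whose union is called a \emph{tree limit}.
\end{definition}

\begin{theorem}[Representation]\label{th:rep}
Suppose that the finite members of $\Q$ split. Every $\A\in\Q$ is isomorphic to a product $\N\times\bS$, where $\N$ is abelian, $Z(\N)\in\W$ and $\bS$ is perfect. If $\A$ is countable, then $\bS$ is a tree limit.
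\end{theorem}

\begin{proof}
Let $K(\A)\le Z(\A)$ correspond to $\rho\cap\zeta$. These modules are the directed unions of the modules $K(\B)\le Z(\B)$, for finite $\B\le\A$. Since $\B$ splits, $K(\B)$ is a direct summand of $Z(\B)$, and is a direct sum of modules $Z(\T)$ with $\T\in\mathcal T$. The first fact shows that $K(\A)$ is pure in $Z(\A)$. By the second, primitive positive formulas equivalent in the finite module $\bigoplus_{\T\in\mathcal T}Z(\T)$ are equivalent in $K(\A)$. So such formulas define only finitely many subgroups of $K(\A)$.

A module with the descending chain condition on these subgroups is pure-injective \cite[Chs.~2--3]{Prest}. Hence $K(\A)$ has a complement in $Z(\A)$. The corresponding congruence $\beta$ satisfies $\beta\cap\rho=0$ and $\beta\vee\rho=\zeta\vee\rho=1$. Put $\N=\A/\rho$ and $\bS=\A/\beta$. This proves the first assertion.

Assume now that $\bS$ is countable and non-trivial. For a congruence $e$ of $\ov\bS$, let $\hat e$ be its preimage in $\bS$ and put $\gamma(e)=[\hat e,\hat e]$. As $\D$ is congruence distributive, $\gamma(e)\vee\zeta=\hat e$. Conversely, $\theta\vee\zeta\supseteq\hat e$ implies $\gamma(e)\subseteq[\theta\vee\zeta,\theta\vee\zeta]\subseteq\theta$. Thus $\gamma$ preserves joins; it also preserves $0$ and $1$.

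Moreover, $e\cap f=0$ implies $\gamma(e)\cap\gamma(f)=0$. Indeed, commutators respect the decomposition $\N\times\bS$, and are directed unions of the commutators computed in finite subalgebras $\B\le\A$. In a split $\B$, the preimages of $e$ and $f$ collapse disjoint sets of simple factors of $\ov\B$. Their commutator squares collapse only the corresponding quasisimple factors, and so meet in $0$.

Let $\mathcal E$ be the Boolean algebra of factor congruences of $\ov\bS$. For $e\in\mathcal E$, with complement $e'$, put $\bS_e=\bS/\gamma(e')$. We have shown that $\bS\cong\prod_{e\in P}\bS_e$ for every finite partition $P$ of $1$ in $\mathcal E$. For an ultrafilter $u$ of $\mathcal E$, let $\bS_u=\bS/\bigcup_{e\in u}\gamma(e')$. Since $\mathcal E$ contains the principal congruences, $\ov{\bS_u}$ is simple or trivial. Hence $\bS_u\in\mathcal T$.

Let $\Phi\subseteq S$ be finite. Since $\bS_u$ and the language are finite, there is $e\in u$ such that the image of $\Phi$ in $\bS_e$ lies in a subalgebra isomorphic to $\bS_u$. By compactness, and because $\mathcal T$ is closed under quotients, every sufficiently fine partition $P$ admits subalgebras $\T_e\le\bS_e$ in $\mathcal T$ with $\Phi\subseteq\prod_{e\in P}T_e$.

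Repeat this construction along an enumeration of $S$, each time refining the partition and including the previous product in $\Phi$. The inclusions are induced by the natural maps $\bS_e\to\bS_f$, for $f\le e$. They exhibit $\bS$ as a tree limit.
\end{proof}

\section{Decidability of finitely generated quasivarieties}\label{s5}

We keep the assumptions and notation of the last part of Section \ref{s4}. It remains to recognize which products $\N\times\bS$ belong to $\Q$.

\begin{lemma}\label{l:ext}
For every finite $R$-module $Y$ there is $\ell$ with the following property. If $U_0\le U$ and a homomorphism $U_0\to Y$ does not extend to $U$, then it does not extend to some submodule generated by $U_0$ and $\ell$ further elements. Consequently, $\W$ is finitely axiomatizable.
\end{lemma}

\begin{proof}
Let $Y^*=\Hom_{\mathbb Z}(Y,\mathbb Q/\mathbb Z)$. There is a natural isomorphism
\[
\Hom_R(U,Y)\cong\Hom_{\mathbb Z}(Y^*\otimes_RU,\mathbb Q/\mathbb Z).
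\]
As $\mathbb Q/\mathbb Z$ is injective, a homomorphism extends iff the corresponding character vanishes on the kernel of $Y^*\otimes U_0\to Y^*\otimes U$. Fix a presentation $R^\ell\to R^n\to Y^*\to0$. Then $Y^*\otimes U$ is the cokernel of a fixed matrix $U^\ell\to U^n$. Hence membership of an element in the above kernel is witnessed by $\ell$ elements of $U$.

Taking $U_0$ cyclic, we see that $U\in ISP(Y)$ iff all its $(1+\ell|Y|)$-generated submodules belong to $ISP(Y)$. This is expressed by one sentence.
\end{proof}

Let $\sigma_n$ be a sentence saying that every $n$-generated subalgebra belongs to $\Q$. It exists because there are only finitely many $n$-generated members of $\Q$ up to isomorphism, all finite.

\begin{lemma}\label{l:axiom}
For every $c$ there is $n$ such that each $\A\in\V$ with $|\ov A|\le c$ which satisfies $\sigma_n$ belongs to $\Q$.
\end{lemma}

\begin{proof}
Let $a\ne b$ in $A$, and let $\A_0$ be generated by $a,b$ and a transversal of $\zeta$. If $\A_0\le\A_1\le\A$, a homomorphism $h\colon\A_0\to\M_j$ extends to $\A_1$ iff $Z(h)$ extends to a module homomorphism $\lambda\colon Z(\A_1)\to Z(\M_j)$. Indeed, the extension is $x+z\mapsto h(x)+\lambda(z)$.

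The number of homomorphisms $h$ is bounded in terms of $c$. For each one which does not extend to $\A$, add to $\A_0$ the elements $a+z$, where $z$ ranges over the witnesses from Lemma \ref{l:ext}. The resulting subalgebra $\A_1$ has a bounded number $n$ of generators. If $\A_1\in\Q$, some homomorphism $\A_1\to\M_j$ separates $a$ and $b$. By construction, its restriction to $\A_0$ extends to $\A$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\Q$ be the quasivariety generated by finite algebras $\M_1,\dots,\M_k$, and let $\M$ be their product. Suppose that $\Q$ is without strongly abelian congruences. Then $\Q$ is decidable if and only if:
\begin{enumerate}
\item $\M$ has a Maltsev term and $\M/\zeta$ generates a discriminator variety;
\item every finite member of $\Q$ is a direct product of an abelian algebra and quasisimple algebras;
\item the quasivariety of modules $\W=ISP(Z(\M))$ is decidable.
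\end{enumerate}
If (1) or (2) fails, then $\Th(\Q)$ is hereditarily undecidable. If both hold, then $\Th(\Q)$ and $\Th(\W)$ are Turing equivalent.
\end{theorem}

\begin{proof}
If $\Q$ is structured, then (1) holds by Theorems \ref{th:center} and \ref{th:maltsev}, and (2) by Proposition \ref{p:lift} and Theorem \ref{th:split}. So it suffices to assume (1) and (2) and prove the Turing equivalence.

\emph{Reduction of $\Th(\W)$ to $\Th(\Q)$.} The module $Z(\A)$ is interpretable without parameters in $\A\in\Q$: take the pairs in $\zeta$, and identify $(x,y)$ with $(x',y')$ when $m(x,y,y')=x'$. If $U\in\W$, then $\M\times U\in\Q$, since the homomorphisms $(x,u)\mapsto x+\lambda(u)$, for $\lambda\colon U\to Z(\M)$, separate its points. Also $Z(\M\times U)=Z(\M)\oplus U$.

Hence $\varphi\in\Th(\W)$ iff every $\A\in\Q$ satisfies the following statement: each quotient of $Z(\A)$ by a submodule of size $|Z(\M)|$ satisfies $\varphi$, provided that it lies in $\W$. By Lemma \ref{l:ext}, this is a sentence computable from $\varphi$.

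\emph{Reduction of $\Th(\Q)$ to $\Th(\W)$.} The class of tree limits is decidable. To see this, we use Rabin's theorem that the monadic second-order theory of $\omega^{<\omega}$, with the prefix and lexicographic orders, is decidable \cite{Rabin}; finiteness of sets is expressible in it. There are finitely many labels, so labelled forests are coded by a definable class of tuples of subsets. An element of the limit is coded by a finite maximal antichain, with an element of $\T_v$ at each node $v$. Equality and the operations are definable, by following the edge maps to a common refinement of the antichains.

Let $\mathsf N$ be the class of algebras obtained from a module $U\in\W$ and arbitrary elements $c_f\in U$ by setting $f(\bar x)=\sum_ir_{f,i}x_i+c_f$. Its theory reduces to $\Th(\W)$. Let $\mathsf P$ be the class of products $\N\times\bS$, with $\N\in\mathsf N$ and $\bS$ a tree limit. The truth of a sentence in a product of two structures is an effectively given Boolean combination of statements about the factors \cite{FV}. Thus $\Th(\mathsf P)$ reduces to $\Th(\W)$.

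By Theorem \ref{th:rep}, $\mathsf P$ contains every countable member of $\Q$, up to isomorphism. Choose $n\geq1$ by Lemma \ref{l:axiom} for $c=\prod_{\T\in\mathcal T}|T|$. We claim that every $\N\times\bS\in\mathsf P$ which satisfies $\sigma_n$ belongs to $\Q$. It will follow that
\[
\varphi\in\Th(\Q)\iff(\sigma_n\to\varphi)\in\Th(\mathsf P).
\]
The subalgebra $\N_0$ of $\N$ generated by $0$ is a quotient of a one-generated subalgebra of $\N\times\bS$, so it lies in $\V$. Addition maps $\N_0\times U$ homomorphically onto $\N$. Hence $\N$ is an abelian member of $\V$.

Let $\bS_i$ be the product of the labels on the $i$-th level, and let $\T$ be the same product with repetitions removed. The algebra $\N\times\T$ embeds diagonally into $\N\times\bS_i$, so it satisfies $\sigma_n$. By Lemma \ref{l:axiom}, it belongs to $\Q$. In turn, $\N\times\bS_i$ embeds into a power of $\N\times\T$. Therefore $\N\times\bS$ is the union of a chain of members of $\Q$, which proves the claim.
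\end{proof}

Although condition (2) refers to all the finite members of $\Q$, it amounts to a finite test.

\begin{proposition}\label{p:test}
There is an algorithm which, given $\M_1,\dots,\M_k$, decides whether conditions (1) and (2) of Theorem \ref{th:main} both hold.
\end{proposition}

The proof is in the Appendix. The next example shows that the answer for quasivarieties differs from the one for varieties.

\begin{example}
Let $\G$ be the group $SL(2,5)$, with a constant for each element. It is perfect, its center has order two, and $\ov\G$ is the alternating group $A_5$ with constants, which is primal \cite{MR}. So condition (1) holds for $ISP(\G)$.

Let $\A\le\G^n$. Its image in $\ov\G^n$ consists of the tuples constant on the blocks of some partition. Let $\bS\le\G^n$ consist of the tuples constant on the same blocks. The groups $\A$ and $\bS$ agree modulo the center of $\G^n$, so the derived subgroup of $\A$ is $\bS$. Taking a complement of $Z(\bS)$ in the elementary abelian group $Z(\A)$, we see that $\A$ splits. Finally, $\W$ is the class of vector spaces over the two-element field. Hence $ISP(\G)$ is decidable.

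On the other hand, $\G$ is subdirectly irreducible, and is neither abelian nor simple. It cannot lie in a varietal product of the kind found in \cite{MV}, so $HSP(\G)$ is undecidable. This variety also shows that (2) does not follow from (1). Indeed, the quotient of $\G^2$ by the diagonal of its center does not split, since its two normal copies of $SL(2,5)$ intersect non-trivially.
\end{example}

\section{Finite-valued logics and Bochvar algebras}\label{s6}

Consider a regularly algebraizable logic defined by finitely many finite matrices. Its equivalent algebraic semantics $\Q$ is generated by the algebras of the reduced matrices. Moreover, there is a finite set $\Delta$ of binary terms such that $\Q$ satisfies $\delta(x,x)\approx\delta(y,y)$ for each $\delta\in\Delta$, and
\[
\bigwedge_{\delta\in\Delta}\delta(x,y)\approx\delta(y,y)\ \Rightarrow\ x\approx y
\]
(see \cite{Cz}). Bochvar external logic is of this kind, as is every finite-valued implicative logic.

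\begin{corollary}
The equivalent algebraic semantics of a regularly algebraizable finite-valued logic is decidable if and only if it satisfies conditions (1)--(3) of Theorem \ref{th:main}.
\end{corollary}

\begin{proof}
Let $a,b$ be related by a strongly abelian congruence. For each $\delta\in\Delta$, the equality $\delta(a,a)=\delta(b,b)$ gives $\delta(a,b)=\delta(b,b)$. Hence $a=b$, and Theorem \ref{th:main} applies.
\end{proof}

When a logic has a semilattice connective, the modules disappear.

\begin{corollary}\label{c:semilattice}
Let $\Q$ be generated by finitely many finite centerless algebras, for instance by algebras with a semilattice term. If $HSP(\Q)$ is a discriminator variety, then $\Q$ is decidable. Otherwise $\Th(\Q)$ is hereditarily undecidable.
\end{corollary}

\begin{proof}
An algebra with a semilattice term is centerless. Otherwise there would be $\zeta$-related $a<b$, and $a\wedge a=a\wedge b$ would give $b\wedge a=b\wedge b$.

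If $\Q$ is structured, its generators lie in a discriminator variety by Theorem \ref{th:center}. Conversely, a discriminator term is Maltsev, the finite members of a discriminator variety are products of perfect simple algebras, and $Z(\M)=0$. So Theorem \ref{th:main} applies.
\end{proof}

Recall from \cite{BP} that the non-trivial quasivarieties of Bochvar algebras are $\mathsf{JBA}\subset\mathsf{NBCA}\subset\mathsf{BCA}$. They are generated by the two-element Boolean algebra $\B_2$, by $\mathbf{WK}^{\mathrm e}\times\B_2$ and by the three-element algebra $\mathbf{WK}^{\mathrm e}$, respectively.

\begin{corollary}
The only non-trivial decidable quasivariety of Bochvar algebras is $\mathsf{JBA}$. The theories of $\mathsf{NBCA}$ and $\mathsf{BCA}$ are hereditarily undecidable.
\end{corollary}

\begin{proof}
Disjunction is a semilattice operation. The partition $\{0,1\},\{\frac12\}$ is a congruence of $\mathbf{WK}^{\mathrm e}$, and all the operations of the two-element quotient are monotone. The discriminator is not monotone, so no discriminator variety contains $\mathbf{WK}^{\mathrm e}$. Apply Corollary \ref{c:semilattice}.
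\end{proof}

For $\mathsf{BCA}$, this can also be deduced from \cite{BPP} and \cite{Rubin}. The quasivariety $\mathsf{NBCA}$ is structurally complete, has the amalgamation property and has only one proper non-trivial subquasivariety \cite{BP}. Thus these properties together do not guarantee decidability.

\appendix
\section{}

This appendix contains the proof of Proposition \ref{p:test}. Condition (1) is checked by computing the center of $\M$, its ternary term operations and the subdirectly irreducible quotients of $\ov\M$. Assume that it holds, and let $b$ be the size of the free algebra of $\V$ on $|M|$ generators. The following lemma gives the required test.

\begin{lemma}
Every finite member of $\Q$ splits if and only if each $\M_j$ splits, and so does every subalgebra of a product of at most $b$ of their quasisimple factors, with repetitions allowed.
\end{lemma}

\begin{proof}
Necessity follows from Theorem \ref{th:split}. For sufficiency, embed a finite $\A\in\Q$ into a finite product $\N\times\prod_x\T_x$, where $\N$ is abelian and the $\T_x$ are among the given factors. The image of $\A$ in each $\ov{\T_x}$ is simple or trivial. In the trivial case its image in $\T_x$ is abelian, and can be absorbed into $\N$. Group the remaining coordinates according to the kernel $p$ of $\A\to\ov{\T_x}$, and let $\A_p$ be the projection of $\A$ on each group. Each $\ov{\A_p}$ is simple. Since the kernels are distinct, $\A$ maps onto $\prod_p\ov{\A_p}$.

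Let $\B_p\le\A_p$ be generated by a transversal of $\zeta$. Then $|B_p|\le b$, so at most $b$ coordinates separate its points. Let $\A_p'$ be the projection of $\A_p$ on these coordinates. It induces an isomorphism modulo the centers. Together with the homomorphism of Lemma \ref{l:rigid}(1), it gives a map
\[
\A_p\longrightarrow\A_p'\times\bigl(Z(\A_p)/Z(\B_p)\bigr).
\]
This map is injective. Indeed, two elements with the same image differ by an element of $Z(\B_p)$ which vanishes on the chosen coordinates.

By hypothesis, each $\A'_p$ splits, necessarily with a single quasisimple factor $\bS_p$. Therefore $\A$ embeds into $\N'\times\bS$, where $\N'$ is abelian, $\bS=\prod_p\bS_p$, and $\A$ maps onto $\ov\bS$. By Lemma \ref{l:rigid}(1), it maps onto $\bS$, and we may assume that it maps onto $\N'$. An abelian algebra and a perfect one have no common non-trivial quotient. As congruences permute, $\A\cong\N'\times\bS$.
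\end{proof}

\end{document}
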